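# All anomaly-free charges of a new neutral boson

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We solve the anomaly cancellation equations for an extra $U(1)$ with family-dependent charges when no fermions are added to the standard model. Every solution is the sum of two simpler ones, whose anomalies cancel within single families or pairs of families. This gives an explicit formula for all the charges. The formula also holds with any number of right-handed neutrinos and of vector-like quarks and leptons of standard type, and for any number of families larger than one. With three standard families, the general solution was previously known for an odd number $n\ge3$ of right-handed neutrinos. For three or more families the solutions form a rational variety, of dimension seven for the minimal spectrum. The construction rests on shifts of the charges along hypercharge, like those generated by the mixing of the $U(1)$ factors.

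## 1. Introduction

Extra neutral gauge bosons have been studied for a long time; see Refs. [1,2] for reviews. Their mass limits depend strongly on their charges, and Ref. [1] illustrates this with leptophobic bosons and with bosons coupled to lepton number differences. The latter are presented there, following Ref. [3], as the only anomaly-free extensions of the standard model (SM) that need no new fermions.

That statement presupposes the Yukawa couplings of the minimal SM. If the scalar sector is left open there are many more solutions, and those with small integer charges have been listed by computer [4]. The general solution is known when three right-handed neutrinos are added [5], and also for the corresponding supersymmetric spectrum [6]. These constructions use singular points associated with $B-L$, which are absent when there are no right-handed neutrinos. To our knowledge the equations have remained unsolved for the observed fermions alone, and for the minimal seesaw spectrum with two right-handed neutrinos.

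Here we solve these cases, together with the known ones, by a single construction. Section 2 gives the anomaly conditions and reviews earlier solutions. In Section 3 we derive the general solution, write it out for three families, and extend it to vector-like matter. In Section 4 we show that the parametrization is generically one-to-one and comment on leptonic and leptophobic models and on $Z'$ limits. Only local anomalies are considered, and no condition is imposed on the scalars or the Yukawa couplings.

## 2. $Z'$ charges

### *2.1 Anomaly conditions*

Consider $N\ge2$ families and $n\ge0$ singlets, all written as left-handed fields. A charge assignment $X$ consists of a five-vector $x_i=(x_{iQ},x_{iU},x_{iD},x_{iL},x_{iE})$ for each family and a charge $\nu_j$ for each singlet. We take the charges to be rational, which up to normalization is the same as integer. Section 3 holds equally for real charges.

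| $F$ | $Q$ | $U$ | $D$ | $L$ | $E$ |
|---|---|---|---|---|---|
| $m_F$ | 6 | 3 | 3 | 2 | 1 |
| $y_F$ | 1 | −4 | 2 | −3 | 6 |
| $b_F$ | 1 | −1 | −1 | −3 | 3 |

Table 1. Number of Weyl fermions $m$, six times the hypercharge $y$, and $b=3(B-L)$ for the five species.

Let $Y$ be the hypercharge assignment. Summing over all multiplets $f$, singlets included, we define

$$
c(X,X',X'')=\sum_f m_fX_fX'_fX''_f,\qquad q(X,X')=c(Y,X,X').\tag{1}
$$

For five-vectors we write

$$
(x\,x'x'')=\sum_F m_Fx_Fx'_Fx''_F,\qquad a(x)=(y\,y\,x).\tag{2}
$$

Table 1 gives

$$
(yyy)=(yyb)=(ybb)=0,\qquad (bbb)=-27.\tag{3}
$$

Four anomaly conditions are linear. With $S=\sum_ix_i$ they read

$$
2S_Q+S_U+S_D=0,\quad 3S_Q+S_L=0,\quad a(S)=0,\quad \sum_Fm_FS_F+\sum_j\nu_j=0 .
$$

Their general solution is

$$
\sum_ix_i=\sigma y+\beta b,\qquad \sum_j\nu_j=3\beta ,\tag{4}
$$

where $\beta=0$ if $n=0$. The difficulty lies in the other two conditions,

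$$
q(X,X)=0,\qquad c(X,X,X)=0.\tag{5}
$$

Eq. (4) implies $q(Y,X)=0$. Hence the shift $X\to X+\gamma Y$ leaves $q(X,X)$ unchanged and adds $3\gamma\,q(X,X)$ to $c(X,X,X)$, so it maps solutions to solutions. Kinetic mixing modifies the $Z'$ current by a shift of this form [1,7].

### *2.2 Known solutions*

The one-family problem was solved for any $n$ in Ref. [8], and the two-family problem in Ref. [4]. For three families, Ref. [5] treats $n=3$ and notes that its method extends to odd $n\geq3$ but not to the other values. Smaller spectra cannot simply be read off from that solution, because setting a singlet charge to zero imposes a new Diophantine equation on its parameters.

We shall use the simplest one- and two-family solutions as building blocks, as was done for the special "composite" models of Ref. [9]. Call a five-vector $d$ *null* if

$$
\tfrac16(y\,d\,d)=d_Q^2-2d_U^2+d_D^2-d_L^2+d_E^2=0.\tag{6}
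$$

For null $d$ and any $\alpha$, two families with charges $\alpha y+d$ and $\alpha y-d$ are anomaly-free. Indeed, they satisfy Eq. (4), and the two expressions in Eq. (5) equal $2(ydd)$ and $6\alpha(ydd)$. A lepton number difference corresponds to $d=(0,0,0,1,-1)$, and a baryon number difference to $d\propto(1,-1,-1,0,0)$. By Eq. (3), one family with charges $\alpha y+\beta b$ and one singlet of charge $3\beta$ are also anomaly-free.

Since $(yyy)=0$, Eq. (6) is linear along $y$. Thus, if $a(w)\neq0$, exactly one null vector differs from $w$ by a multiple of $y$:

$$
\widehat w=w-\frac{(y\,w\,w)}{2a(w)}\,y,\qquad a(\widehat w)=a(w).\tag{7}
$$

For a pure $U(1)$ theory, Ref. [10] obtained all solutions by merging two vector-like sets of charges with alternating pairings. Ref. [11] identified this merger as the classical secant construction. We borrow both ideas. The obstacle in the SM is the quadratic condition, which a secant line does not preserve in general. We use Eq. (7) to show that every solution lies on a secant along which it is preserved.

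## 3. General extended gauge models

### *3.1 Extensions without new charged fermions*

Let $d_1,\dots,d_{N-1}$ be null. We define the following assignments, in which all charges not mentioned vanish:

$$
\begin{array}{lll}
T_0: & x_1=\alpha_0y+\beta b,\quad \nu_1=3\beta, &\\
T_i: & x_i=\alpha_iy+d_i,\quad x_{i+1}=\alpha_iy-d_i, & 1\le i\le N-1,\\
T_N: & x_N=\alpha_Ny, &\\
P_j: & \nu_j=z_j,\quad \nu_{j+1}=-z_j, & 1\le j\le n-1.
\end{array}\tag{8}
$$

Each of them is anomaly-free. We collect them according to parity,

$$
u=\sum_{i\ \rm even}T_i+\sum_{j\ \rm even}P_j,\qquad
v=\sum_{i\ \rm odd}T_i+\sum_{j\ \rm odd}P_j.\tag{9}
$$

The terms of $u$ act on disjoint sets of fermions, and so do those of $v$. Therefore $u$ and $v$ are anomaly-free.

We also require

$$
q(u,v)=0.\tag{10}
$$

The parameter $\alpha_N$ enters $q(u,v)$ only through the term $-\alpha_N\,a(d_{N-1})$. This allows two explicit ways of satisfying Eq. (10).

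* **Branch I.** Take $d_i=\widehat w_i$ for arbitrary $w_i$ with $a(w_i)\ne0$, and solve the linear equation (10) for $\alpha_N$.
* **Branch II.** Take every $d_i$ proportional to $b$ and leave $\alpha_N$ free. Then Eq. (10) follows from Eq. (3).

In both branches $\alpha_0,\dots,\alpha_{N-1}$, the $z_j$ and, for $n\geq1$, $\beta$ are arbitrary. Our main result is the following.

*The assignment*

$$
X=\lambda u+\mu v,\qquad \lambda=c(u,v,v),\qquad \mu=-c(u,u,v)\tag{11}
$$

*is anomaly-free. If $c(u,v,v)=c(u,u,v)=0$, it is anomaly-free for arbitrary $\lambda$ and $\mu$. Conversely, every anomaly-free assignment is obtained in this way, up to normalization and a relabelling of multiplets with the same SM quantum numbers. Branch II is needed only when the quark and charged-lepton multiplets have family-universal charges.*

The direct statement is immediate. The linear conditions hold, $q(X,X)=2\lambda\mu\,q(u,v)=0$, and

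$$
c(X,X,X)=3\lambda\mu\,\big[\lambda\,c(u,u,v)+\mu\,c(u,v,v)\big]=0.\tag{12}
$$

To prove the converse, let $X$ be any solution. We proceed in three steps.

*Labelling.* Suppose that two multiplets of one species $F$ have different charges. Exchanging them changes $a(x_i)$ for the two families involved, because $m_Fy_F^2\ne0$. We can therefore choose a labelling in which the numbers $a(x_i)$ do not all vanish. Their sum is zero by Eq. (4). Once the families are ordered by decreasing $a(x_i)$, it follows that

$$
a(x_1)+\dots+a(x_i)>0,\qquad 1\le i\le N-1.\tag{13}
$$

If no such pair of multiplets exists, the charges are universal and $x_i=(\sigma y+\beta b)/N$.

*Decomposition.* Define

$$
w_i=x_1+\dots+x_i-\beta b,\qquad 0\le i\le N,\tag{14}
$$

so that $w_0=-\beta b$ and $w_N=\sigma y$. In the non-universal case, Eq. (13) and $a(b)=0$ give $a(w_i)\ne0$ for $1\le i\le N-1$, and we set $d_i=\widehat w_i$. In the universal case we set $d_i=(i/N-1)\beta b$. We also put $d_0=-\beta b$ and $d_N=0$.

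In either case every difference $d_i-w_i$ is a multiple of $y$. Since $x_i=w_i-w_{i-1}$, there are numbers $\tau_i$ such that

$$
x_i=d_i-d_{i-1}+\tau_iy,\qquad 1\le i\le N.\tag{15}
$$

Choose any $\alpha_0$ and solve $\alpha_{i-1}+\alpha_i=\tau_i$ recursively. Then $\sum_iT_i$ reproduces all the $x_i$. By Eq. (4), the choice $z_j=\nu_1+\dots+\nu_j-3\beta$ reproduces all the singlet charges. Hence

$$
X=u+v.\tag{16}
$$

*Nonlinear conditions.* As $u$ and $v$ are anomaly-free, Eq. (5) becomes

$$
q(u,v)=0,\qquad c(u,u,v)+c(u,v,v)=0.
$$

The first equation says that the parameters belong to one of the two branches. The second says that $\lambda=\mu$ in Eq. (11). If this common value is nonzero, Eq. (11) returns $X$ up to normalization. If it vanishes, the coefficients are arbitrary and $\lambda=\mu=1$ returns $X$. This completes the proof.

The proof also inverts the formula. When all $a(w_i)\neq0$, the assignment $X$ determines $\beta$, the $d_i$ and the $z_j$. The only remaining freedom is $\alpha_i\to\alpha_i+(-1)^i\epsilon$, that is, $u\to u+\epsilon Y$ and $v\to v-\epsilon Y$.

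### *3.2 Three families*

By Eq. (10), shifting $u$ or $v$ along $Y$ does not change $\lambda$ or $\mu$. For $N=3$ we may therefore set $\alpha_1=\alpha_2=0$ and add $\gamma Y$ at the end.

Take two null vectors $e=d_1$ and $d=d_2$ from Eq. (7), and put $Z=sy+\beta b$. For $n=2$, Branch I reads

$$
\begin{aligned}
x_1&=\lambda Z+\mu e+\gamma y,\\
x_2&=\lambda d-\mu e+\gamma y,\\
x_3&=-\lambda d+(\mu t+\gamma)y,\\
\nu_1&=3\beta\lambda+\mu z,\qquad \nu_2=-\mu z,
\end{aligned}\tag{17}
$$

with

$$
\begin{aligned}
t&=\frac{(y\,Z\,e)-(y\,d\,e)}{a(d)},\\
\lambda&=\beta(b\,e\,e)+(d\,e\,e)-t^2a(d)+3\beta z^2,\\
\mu&=(d\,d\,e)-(Z\,Z\,e)-9\beta^2z .
\end{aligned}\tag{18}
$$

As before, $\lambda$ and $\mu$ are free if both expressions vanish. The solution for $n=1$ is obtained with $z=0$.

The solution *without new fermions* is obtained with $z=\beta=0$:

$$
t=\frac{s\,a(e)-(y\,d\,e)}{a(d)},\qquad
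\lambda=(d\,e\,e)-t^2a(d),\qquad
\mu=(d\,d\,e)-s^2a(e).\tag{19}
$$

The only universal solution in this case is hypercharge. Eqs. (17) and (19) give all the others.

Table 2 contains two examples built from a lepton and a baryon number difference.

* Model A has $e=(1,-1,-1,0,0)$, $d=(0,0,0,1,-1)$ and $s=1$. Then $t=3$ and $(\lambda,\mu)=54\,(3,1)$.
* Model B has $e$ and $d$ interchanged, $s=\beta=1$ and $z=2$. Then $t=1/3$ and $(\lambda,\mu)=3\,(5,-3)$.

| Model | $Q_i$ | $U_i$ | $D_i$ | $L_i$ | $E_i$ | $\nu_j$ |
|---|---|---|---|---|---|---|
| A | 2, −3, 1 | −5, 9, −4 | 1, −3, 2 | −3, 9, −6 | 6, −15, 9 | none |
| B | 7, 2, −9 | −13, 7, 21 | −1, −11, −3 | −24, 12, 12 | 30, −21, −24 | 9, 6 |

Table 2. Solutions with zero and two right-handed neutrinos. We have removed the common factor of $\lambda$ and $\mu$ and taken $\gamma=-2$ for A and $\gamma=-3$ for B.

### *3.3 Models with vector-like fermions*

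We now add $k$ pairs $F+\bar F$, each of any of the five species. The pairs are vector-like under the SM group, but their $U(1)'$ charges are arbitrary. This covers the higgsinos of the supersymmetric SM with any number of singlets, three complete $\mathbf{27}$'s of $E_6$, and the vector-like leptons of standard type that can cancel the anomalies of baryon number [12].

Divide the multiplets, other than the singlets, into $N$ *blocks*, each made of one family and some of the pairs. The choice of blocks is part of the labelling. Within a block, arrange the multiplets of each species in a string

$$
F,\ \bar F,\ F,\ \dots,\ \bar F,\ F .
$$

Let $x_{iF}$ now denote the sum of the charges along the string of species $F$ in block $i$. The representations $F$ and $\bar F$ have the same dimension, Dynkin indices and squared hypercharge, so Eq. (4) is unchanged.

Let $Y^{(i)}$ be the hypercharge restricted to block $i$, with $Y^{(0)}=Y^{(N+1)}=0$. The assignments (8) are modified as follows.

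* The $\alpha_i$ term of $T_i$ is $\alpha_i\,(Y^{(i)}+Y^{(i+1)})$.
* The charges $d_i$ go on the last members of the strings of block $i$, and $-d_i$ on the first members of those of block $i+1$.
* The charges $\beta b$ go on the first members of the strings of block 1.

We also introduce *links*, which give arbitrary opposite charges to two neighbours in a string. In block $i$, the links at positions $(1,2),(3,4),\dots$ are included in whichever of $u$ and $v$ contains $T_i$. Those at $(2,3),(4,5),\dots$ are included in the other one.

Under $u$, each string then consists of pairs $F+\bar F$ with opposite charges, which have no anomaly, and one end member. The end members carry the same charges as the families did in Section 3.1. The same holds under $v$, so both are again anomaly-free. The product of $Y^{(N)}$ with any assignment under $q$ is $a$ evaluated on its string sums in block $N$. Thus the coefficient of $\alpha_N$ in $q(u,v)$ is still $-a(d_{N-1})$, and Branch I is defined as before.

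*With these definitions, Branch I of Eq. (11) gives all anomaly-free assignments up to normalization and labelling, except possibly for universal solutions of Section 3.1 supplemented by pairs with opposite charges.*

To see this, suppose first that some labelling has a nonzero $a(x_i)$. Order the blocks so that Eq. (13) holds, and apply Eqs. (14) and (15) to the string sums. After subtracting $\sum_iT_i+\sum_jP_j$ from $X$, every string has zero total charge. It is then a unique sum of links, whose parameters are the partial sums along the string. This gives Eq. (16), and the last step of the proof is unchanged.

Suppose instead that all $a(x_i)$ vanish for every labelling. Exchanging two copies of $F$ between blocks shows that they have equal charges. Moving a pair $F+\bar F$ from one block to another shows that its two charges are opposite. This is the stated exception.

We do not treat vector-like fermions in other SM representations.

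## 4. The space of extended electroweak models

### *4.1 Independent parameters*

Let $M=5N+n+2k$ be the number of multiplets, and let $\mathcal V$ be the projective variety of solutions modulo normalization and shifts along $Y$. Such a variety is called *rational* if it has a generically one-to-one parametrization by rational functions with a rational inverse. Anomaly equations typically lead only to unirational varieties, whose parametrizations can miss most solutions [13]. In the present case more is true.

*For $N\ge3$ and all $n$ and $k$, the variety $\mathcal V$ is irreducible and rational over $\mathbb Q$, of dimension $M-8$.*

We first prove irreducibility. Let $W_0$ be the ten-dimensional space of assignments in which only three families are charged and $x_1+x_2+x_3=0$. The form $q$ is nondegenerate on $W_0$.

On $W_0$, the gradient of the cubic is $\kappa$ times that of the quadratic form exactly when, for each $F$, the quantity $3x_{iF}^2-2\kappa y_Fx_{iF}$ is independent of $i$. The three charges of a species then take at most two values, and two distinct values must add up to $2\kappa y_F/3$. As the three charges sum to zero,

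$$
(x_{1F},x_{2F},x_{3F})=0\quad\text{or}\quad-\tfrac23\kappa\,y_F\,(1,1,-2)\ \text{ up to order}.\tag{20}
$$

Up to normalization, there are finitely many such complex points.

The coordinate ring of a complex quadric of rank at least five has unique factorization [14]. Apply this to $q$ on the space defined by Eq. (4). If the cubic were not prime in that ring, we could write it as $\ell q'+\ell'q$, with $\ell,\ell'$ linear and $q'$ quadratic. The two gradients would then be proportional wherever $\ell=q'=q=0$. In the projective space of $W_0$ this set has dimension at least six, contradicting Eq. (20).

Hence $\mathcal V$ is irreducible. Its dimension is $M-8$, because there are six conditions and two redundancies.

To prove rationality, place all vector-like pairs in block 1 and consider Branch I. Shifting and rescaling $u$ and $v$, we impose $\alpha_1=\alpha_2=0$ and $a(d_1)=a(d_2)=1$. By Eq. (7), each $d_i$ is specified by the four components of $w_i$ modulo $y$. The remaining parameters form an open subset of an affine space of dimension

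$$
4(N-1)+N+n+2k-4=M-8 .
$$

Neither $\lambda$ nor $\mu$ vanishes identically on this set. Before rescaling, take $d_i=\delta_i\,(0,0,0,1,-1)$ and all other parameters zero, which satisfies Eq. (10). Then $\lambda$ contains the monomial $\delta_1^2\delta_2$ and $\mu$ contains $\delta_1\delta_2^2$, both with coefficient one.

Where $\lambda\mu\ne0$, the decomposition of Section 3 recovers the parameters from $X$ by rational functions. So Eq. (11) is injective there, and its image has dimension $M-8$. The image is therefore dense in $\mathcal V$, and the map is birational.

For the minimal spectrum, $\mathcal V$ is a sevenfold in the projective space of $W_0$. Its singular points are the points (20) that satisfy $q=0$. This requires $\sum m_Fy_F^3=0$, with the sum running over the charged species. The five terms are

$$
m_Fy_F^3=6\,(1,\,-32,\,4,\,-9,\,36),\tag{21}
$$

and no proper nonempty subset of them sums to zero. Thus there are exactly $3^5=243$ singular points, namely third-family hypercharge [15] and its relabellings.

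It follows that *without new fermions every real solution is a limit of rational ones*. The singular points are themselves rational. Any real neighbourhood of a smooth point is Zariski dense, so it contains points where the parametrization is invertible, and their parameters can be approximated by rational numbers.

### *4.2 Leptonic and leptophobic models and $Z'$ limits*

We end with some remarks on the minimal spectrum. If the quark charges vanish, Eq. (4) forces $\sigma=0$, and Eq. (5) defines a curve in $\mathbb P^3$. The argument leading to Eq. (21) shows that this curve is smooth, so it has genus four. By Faltings' theorem [16], a curve of genus at least two has finitely many rational points. Hence there are only finitely many purely leptonic models, whatever the scalar sector. They include the lepton number differences; we have not determined whether there are others.

Leptophobic models, in contrast, are infinite in number. They form a smooth threefold, which contains all combinations $\sum_ir_iB_i$ of the family baryon numbers with $\sum_ir_i=0$.

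Production at colliders depends mainly on the first-family charges, and anomaly cancellation does not restrict these at all. Given any five-vector $x$, there is a solution with $x_1=x$:

* If $a(x)\neq0$, write $x=\alpha y+\widehat x$ and use $T_1$.
* If $x$ is null, use $(x,-x,0)$.
* Otherwise $a(x)=0$ and $p=(yxx)\ne0$. Shift any vector with $a\neq0$ along $y$ to obtain a vector $h$ with $(yhh)=-3p/4$. Then $(x,\,-x/2+h+\tau y,\,-x/2-h+\tau y)$ satisfies the linear and quadratic conditions for every $\tau$. Its cubic anomaly is linear in $\tau$ with slope $-3p$, and so can be set to zero.

The model dependence of $Z'$ limits stressed in Ref. [1] is therefore not removed by demanding anomaly cancellation with the known fermions alone. Any restriction on the first-family charges must come from fermion masses, flavour data or direct searches. Eqs. (17) and (19) describe the complete set of non-universal models to which those constraints should be applied.
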